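\documentclass[aps,twocolumn,prresearch,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\begin{document}
\title{Viscous hydrodynamics from pure loss at any quantum degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas with a large imaginary scattering length flows like the unitary Fermi gas, with a viscosity that grows as $t^{3/8}$. This result has so far required a resonant coherent attraction and a high temperature. We lift both requirements. Pair loss and a one-body Rabi coupling make a strictly noninteracting lattice gas unitary. At any temperature, the loss enters the hydrodynamics at leading order through the $p^{-4}$ and $p^{-6}$ coefficients of the equilibrium momentum distribution. It damps sound with one exponent, $3/20$, throughout the normal phase, and makes the viscosity of the cold superfluid fall as $t^{-5/4}$. In the limit of many flavors, we prove that the $3/8$ law is reached from every nonzero initial temperature.
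\end{abstract}

\maketitle

\textit{Introduction.--} The unitary Fermi gas is the standard example of a strongly coupled quantum fluid. Its viscosity per particle and its sound diffusivity are smallest in the degenerate regime, where they approach the scale set by Planck's constant~\cite{Expt}. In experiments, the collisions responsible for this come from an attraction tuned to resonance.

Dissipation can also make particles collide. Strong two-body loss reflects an approaching pair through the quantum Zeno effect~\cite{Syassen}. Hosseinabadi and Moessner showed that these reflections thermalize a dilute gas above one dimension~\cite{HM}, and later treated the full lattice dispersion in one dimension~\cite{HM2}. Mikheev, Ameye, Zilberberg and Maki computed the transport coefficients of a three-dimensional gas with an imaginary scattering length, $a=-ia''$~\cite{MAZM}. When $a''$ far exceeds the thermal wavelength $\lambda_T$, they found the shear viscosity $\eta$ and the thermal conductivity $\kappa$ of the unitary gas, both growing as $t^{3/8}$.

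Two conditions limit that result. First, as the supplement of Ref.~\cite{MAZM} points out, $a''\gg\lambda_T$ requires an attractive bare coupling that cancels the cutoff. The gas would thus be unitary even without the loss. Second, the gas must be nondegenerate. For degenerate fermions, the particle loss rate is known exactly~\cite{Braaten}, and its noise has been related to the bulk viscosity~\cite{ZTK}. Heating has been computed at weak coupling~\cite{Timmermans}, and superfluid dynamics in mean-field theory~\cite{Yamamoto}. Hydrodynamics at unitarity, however, needs the energy that the loss removes from a strongly correlated state.

Here, we lift both conditions. We give a model with a quadratic Hamiltonian in which pair loss produces an exactly imaginary and arbitrarily large scattering length. We then express the energy loss through a static equilibrium quantity, with no expansion in the interaction or the fugacity. This closes the hydrodynamic equations at any degeneracy. The $3/8$ law becomes the high-temperature end of a one-parameter flow, whose low-temperature end we also solve.

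\textit{Model.--} We set $\hbar=m=k_{\rm B}=1$. For free particles with a single band, no choice of short-range pair loss gives a unitary gas. Any isotropic pair loss that acts within a distance $R$, local or not, obeys~\cite{SM}
\begin{equation}
{\rm Re}\,a^{-1}\ge 1/R ,
\label{eq:nogo}
\end{equation}
so that $|a|\le R$. The reason is that a pair at threshold can only be deflected into states of higher energy. We therefore provide states of lower energy.

Consider spin-$1/2$ fermions on a cubic lattice with $M$ sites, spacing $b$ and hopping $J=1/(2b^2)$. A Rabi field mixes two internal levels into dressed states $c$ and $d$, split by $\Omega$. The gas occupies the upper state $c$. Pairs are lost from one bare level, $\hat e=\hat c\cos\theta+\hat d\sin\theta$. The dynamics is
\begin{align}
\partial_t\hat\rho&=-i[\hat H_0,\hat\rho]+2\gamma\sum_{j}D_{e_{j\downarrow}e_{j\uparrow}}[\hat\rho],
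\label{eq:model}\\
\hat H_0&=\sum_{\bm p\sigma}\Big[\epsilon_{\bm p}\hat c^\dagger_{\bm p\sigma}\hat c_{\bm p\sigma}+(\epsilon_{\bm p}-\Omega)\hat d^\dagger_{\bm p\sigma}\hat d_{\bm p\sigma}\Big],\nonumber
\end{align}
with $\epsilon_{\bm p}=2J\sum_i(1-\cos p_ib)$ and $D_L[\hat\rho]=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$. The Hamiltonian contains no interaction.

For $\Omega>24J$, energy conservation forbids a colliding pair to leave in the lower band. The two-body problem then gives exactly~\cite{SM}
\begin{align}
\frac{b^3}{4\pi a}={}&\frac wJ-2\tan^2\!\theta\,G(\Omega)-\tan^4\!\theta\,G(2\Omega)\nonumber\\
&+\frac{i}{\gamma\cos^4\theta}.
\label{eq:a}
\end{align}
Here $G(E)$ is the Brillouin-zone average of $1/(E-2\epsilon_{\bm p})$, and $w=-JG(0)\approx0.1264$. Since $G(\Omega)$ and $G(2\Omega)$ are positive, the real part falls monotonically from $w/J$ to $-\infty$ as $\theta$ goes from $0$ to $\pi/2$. The mixing angle thus sweeps the whole BEC--BCS crossover. At one angle $\theta_*$, independent of $\gamma$, the real part vanishes and
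\begin{equation}
a=-i\,\frac{b\cos^4\theta_*}{8\pi}\,\frac{\gamma}{J}.
\label{eq:aim}
\end{equation}
This is the scattering length assumed in Ref.~\cite{MAZM}. It now vanishes when the loss is switched off, and diverges in the Zeno limit.

The construction extends to any number of particles. Let $\cos\theta\to0$ at fixed $\Omega_0=\Omega\cos^4\theta$ and $\gamma_0=\gamma\cos^4\theta$. Let $\hat\varrho(t)$ evolve under the Hubbard model with interaction ${\rm Re}\,u$ and on-site pair loss at rate $-2\,{\rm Im}\,u$, where
\begin{equation}
\frac1u=-\frac1{2\Omega_0}+\frac i{\gamma_0}+\mathcal O(\cos^2\theta)
\label{eq:u}
\end{equation}
is fixed by a single-site problem. For every common initial state of the $c$ fermions, we prove~\cite{SM}
\begin{equation}
\|\hat\rho(t)-\hat\varrho(t)\|_1\le(4+96Jt)M\delta,
\label{eq:bound}
\end{equation}
with $\delta=\mathcal O(\cos^2\theta)$ independent of $M$ and $t$. The noninteracting gas therefore reproduces the lossy attractive Hubbard model to any accuracy, at any filling and temperature.

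In the dilute limit, $b\to0$ at fixed $a$, that model becomes
\begin{equation}
\partial_t\hat\varrho=-i[\hat H,\hat\varrho]+\frac{\alpha}{2\pi}\int d^3x\,D_{\phi(\bm x)}[\hat\varrho].
\label{eq:cont}
\end{equation}
Here $\alpha={\rm Im}\,a^{-1}$, $\hat\phi=u\,\hat c_\downarrow\hat c_\uparrow$ is the pair field, and $\hat H$ is the zero-range Hamiltonian with inverse scattering length ${\rm Re}\,a^{-1}$. Strong bare loss means small $\alpha$. The analysis below uses only Eq.~\eqref{eq:cont}, so it also applies to a lossy Feshbach resonance.

\textit{Analysis of the hydrodynamic equations.--} We work to first order in $\alpha$ and treat $\hat H$ exactly. As in any hydrodynamic theory, we assume that the closed gas equilibrates locally within a time $\tau$. For small $\alpha$, the density $n$ and the temperature $T$ change little during $\tau$, and the gas follows a time-dependent Gibbs state~\cite{Lange}.

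In that state, the momentum distribution of each spin has the tail~\cite{WC}
\begin{equation}
n_\sigma(p)\simeq\frac{\mathcal C}{p^4}+\frac{\mathcal D}{p^6},
\end{equation}
where $\mathcal C$ is the contact density. The loss changes $n$ and the energy density $\mathcal E$ at the rates~\cite{SM}
\begin{equation}
\dot n=-\frac{\alpha}{\pi}\,\mathcal C,\qquad
\dot{\mathcal E}=-\frac{\alpha}{4\pi}\,\mathcal D .
\label{eq:sources}
\end{equation}
The first relation is known~\cite{Braaten}. The second supplies the missing closure: a lost pair carries away the mean energy $\bar\omega=\mathcal D/(2\mathcal C)$. It holds in the normal and superfluid phases and for any ${\rm Re}\,a^{-1}$.

From now on we set ${\rm Re}\,a^{-1}=0$. The pressure is then $P=2\mathcal E/3$, and the bulk viscosity vanishes~\cite{Son}. By Galilean invariance the loss leaves the flow velocity $\bm v$ unchanged. The normal fluid thus obeys
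\begin{align}
d_tn+n\nabla\!\cdot\!\bm v&=-\alpha\mathcal C/\pi,\nonumber\\
n\,d_tv_i+\partial_iP&=\partial_j(\eta V_{ij}),\label{eq:NS}\\
d_t\mathcal E+\tfrac53\mathcal E\nabla\!\cdot\!\bm v&=\tfrac12\eta V_{ij}^2+\nabla\!\cdot\!(\kappa\nabla T)-\frac{\alpha\mathcal D}{4\pi},\nonumber
\end{align}
with $d_t=\partial_t+\bm v\cdot\nabla$ and $V_{ij}=\partial_iv_j+\partial_jv_i-\frac23\delta_{ij}\nabla\cdot\bm v$. Terms that contain both $\alpha$ and a gradient are of higher order. Accordingly, $\eta$ and $\kappa$ are those of the closed gas at the instantaneous $n$ and $T$. Equations~\eqref{eq:NS} are the strongly coupled analog of the hydrodynamics of classical annihilating gases~\cite{Coppex}.

For a homogeneous gas in either phase, Eq.~\eqref{eq:sources} gives a flow for the entropy per particle $s$,
\begin{equation}
\frac{ds}{d\ln(n_0/n)}=B(s)\equiv\frac{2h-\bar\omega}{2T},
\label{eq:flow}
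\end{equation}
where $h=5\mathcal E/(3n)$ is the enthalpy per particle. Scale invariance makes $B$, $\eta/n$ and $\kappa/n$ functions of $s$ alone. The path of the transport coefficients is therefore universal. The loss strength only sets the rate $\Gamma=-\dot n/n$ at which the path is traversed.

At high temperature, $\bar\omega=2T$ and $B=3/2$. If $B>0$ for all $s$ above the initial value $s_0$, the late-time solution is~\cite{SM}
\begin{gather}
T\simeq\Big(\frac{32\pi}{3}\alpha\mathcal I\,t\Big)^{1/4},\qquad\eta,\kappa\propto t^{3/8},\label{eq:late}\\
\mathcal I=2\pi^3n_0^3\exp\Big[2s_0-5+\int_{s_0}^\infty\!ds\,\Big(2-\frac3B\Big)\Big].\nonumber
\end{gather}
For a nondegenerate initial state, $\mathcal I=n_0T_0^3$, and we recover Ref.~\cite{MAZM}.

Whether a degenerate gas reaches this law depends on the sign of $B$. A zero would trap it at a fixed ratio of $T$ to the Fermi energy $E_F$. We settle this question for $N_f\to\infty$ flavors per spin, a limit that is controlled at unitarity in both phases~\cite{largeN,Enss}. We prove~\cite{SM}
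\begin{equation}
B=s\quad(T<T_c),\qquad B>0\quad(T\ge T_c).
\label{eq:positive}
\end{equation}
Hence every state with $T_0>0$ flows to the $3/8$ law. A superfluid first melts, when $n/n_0=s_0/s_c$, where $s_c$ is the critical entropy. The normal-phase inequality includes Pauli blocking and pairing fluctuations up to the transition. It also applies to the quantum Boltzmann equation with the in-medium $T$-matrix, which Ref.~\cite{MAZM} derives but solves only at small fugacity.

For the two-component gas, the low-temperature end of the flow can be solved without this limit. At $T=0$, each lost pair leaves behind the heat $Q=2\mu-\bar\omega$. Write the ground-state energy near unitarity as $\mathcal E=\frac35nE_F[\xi_0-\zeta/(k_Fa)+\zeta_ek_Fr_e]$, where $r_e$ is the effective range. We find~\cite{SM}
\begin{equation}
0<Q\le\Big(2\xi_0-\frac{4\zeta_e}{\zeta}\Big)E_F .
\label{eq:Q}
\end{equation}
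The published values $\xi_0=0.372(5)$, $\zeta_e=0.12(3)$ and $\zeta\approx0.90$~\cite{QMC} put the upper bound at $0.21(13)E_F$. This is well below the value $0.8E_F$ for hole heating in a weakly interacting gas~\cite{Timmermans}. The heat goes into phonons of speed $c_s$. For $\Gamma t\ll1$ and $T\ll T_c$,
\begin{equation}
T^4=T_0^4+\frac{15}{\pi^2}\,c_s^3\,nQ\,\Gamma t .
\label{eq:early}
\end{equation}
The phonon viscosity scales as $T^{-5}$ at fixed density~\cite{phonon}. Once $T\gg T_0$, it therefore falls as
\begin{equation}
\eta\propto t^{-5/4}.
\end{equation}
The loss thus lowers the viscosity of a cold gas and raises that of a hot one.

Finally, Eqs.~\eqref{eq:NS} give a law for sound from which $\mathcal C$ and $\mathcal D$ drop out. Let $\xi=\mathcal E/(\frac35nE_F)$. A wave with $\Gamma\ll c_sq\ll1/\tau$ has the amplitude~\cite{SM}
\begin{equation}
\Big|\frac{\delta n}{n}\Big|\propto\xi(t)^{-3/20}\exp\Big[-\frac{q^2}2\int_0^tdt'\,D_s(t')\Big],
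\label{eq:sound}
\end{equation}
where $D_s$ is the sound diffusivity of the closed gas. The exponent $3/20$ is the same at every temperature in the normal phase. The loss thus adds an attenuation that does not depend on $q$, and that dominates when $D_sq^2\ll\partial_t\ln\xi$. In the regime of Eq.~\eqref{eq:late}, $\xi\propto t^{3/4}$ and the prefactor decays as $t^{-9/80}$.

\textit{Discussion.--} A gas with no interaction in its Hamiltonian can be made a unitary fluid by pair loss, and its hydrodynamics closes at any degeneracy. The construction combines two known ingredients, the lossy blockade~\cite{Daley} and the off-resonant dressing used with Rydberg atoms~\cite{dressing}. Resonances caused by other bands are also known for coherent interactions~\cite{bands}. The price is a large bare loss rate. For $\Omega=40J$, Eq.~\eqref{eq:a} gives $\tan^2\theta_*\approx1.35$ and $a''\approx0.007\,b\gamma/J$.

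Our statements rest on different assumptions. Equations~\eqref{eq:nogo}--\eqref{eq:bound} are exact. The hydrodynamic results assume the usual zero-range limit and local equilibration, and hold to leading order in $\alpha$. For two components, we have shown heating at both ends of the temperature axis. In between, we have proved it only at large $N_f$. What remains is the equilibrium inequality $3n\mathcal D<20\,\mathcal E\mathcal C$, which can be tested without simulating any dynamics.

The predictions can also be tested with photoassociation of a resonant gas in a box trap. Equation~\eqref{eq:sound} relates quantities that are measured in such traps~\cite{Expt}. Through Eq.~\eqref{eq:sources}, calorimetry of the decaying gas measures the subleading tail $\mathcal D$ without resolving high momenta.

\clearpage
\onecolumngrid
\begin{center}\textbf{Supplementary Material}\end{center}
\setcounter{equation}{0}
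\renewcommand{\theequation}{S\arabic{equation}}

We derive the scattering properties of the model, the hydrodynamic results, and the entropy inequality, in that order. We write $\int_{\bm p}=\int d^3p/(2\pi)^3$.

\section{Scattering induced by pure loss}

\subsection{Bound for a single band}

Pair loss adds a term $-iW$ with $W\ge0$ to the relative Hamiltonian $-\nabla^2$. Let $W$ be rotation invariant and act only within $r\le R$. The zero-energy solution satisfies $\nabla^2\chi=-iW\chi$, with $\chi=1-a/r$ for $r>R$. Multiplying by $\chi^*$ and integrating by parts gives
\begin{equation}
4\pi a=\int d^3r\,|\nabla\chi|^2-i\langle\chi|W|\chi\rangle .
\end{equation}
The region $r>R$ alone contributes $4\pi|a|^2/R$ to the integral. Hence ${\rm Re}\,a\ge|a|^2/R$, which is Eq.~\eqref{eq:nogo}.

\subsection{Two dressed particles}

Two particles evolve under $\hat H_0-i\gamma\sum_j|ee\rangle_j\langle ee|_j$, where $|ee\rangle=\hat e^\dagger_\uparrow\hat e^\dagger_\downarrow|0\rangle$. Let $x=\cos^2\theta$. The state $|ee\rangle$ has weights $x^2$, $2x(1-x)$ and $(1-x)^2$ in the channels $cc$, $cd$ and $dd$, whose internal energies are $0$, $-\Omega$ and $-2\Omega$. At fixed total momentum $\bm K$ the loss term has rank one, so the Born series is geometric. On the infinite lattice, the $cc\to cc$ amplitude is
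\begin{equation}
\mathcal T=\frac{b^3x^2}{i/\gamma-x^2G_{\bm K}(E)-2x(1-x)G_{\bm K}(E+\Omega)-(1-x)^2G_{\bm K}(E+2\Omega)},
\end{equation}
where $G_{\bm K}(E)$ is the zone average of $(E-\epsilon_{\bm K/2+\bm p}-\epsilon_{\bm K/2-\bm p}+i0)^{-1}$.

The pair continuum lies in $[0,24J]$. For $\Omega>24J$, the last two Green functions are therefore real, positive and analytic near threshold. For the first one, $G_{\bm K}(E)=-w/J-ib^3k/(4\pi)+\mathcal O(b^4k^2,b^4K^2)$, where $k$ is the relative momentum and $4w\approx0.5055$ is Watson's integral. This gives $4\pi/\mathcal T=a^{-1}+ik+\mathcal O(bk^2,bK^2)$, with $a$ as in Eq.~\eqref{eq:a}. The example in the Discussion follows from the moment expansion $G(E)=y^{-1}+24J^2y^{-3}+1440J^4y^{-5}+\dots$, with $y=E-12J$.

\subsection{Many particles}

We split the generator of Eq.~\eqref{eq:model} as $\mathcal L=\mathcal L_{\rm loc}-i[\hat K,\cdot\,]$, where $\hat K$ is the kinetic energy. The on-site part has the jump operators $\hat L_j=\hat e_{j\downarrow}\hat e_{j\uparrow}$ and the non-Hermitian Hamiltonians $\hat H_j=-\Omega\hat n^d_j-i\gamma\hat L_j^\dagger\hat L_j$.

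The two-particle state $|u\rangle\propto(u+\Omega\hat n^d)^{-1}|ee\rangle$ is an eigenvector of $\hat H_j$ with eigenvalue $u$ if $\langle ee|(u+\Omega\hat n^d)^{-1}|ee\rangle=i/\gamma$. With $\Omega=\Omega_0/x^2$ and $\gamma=\gamma_0/x^2$, this condition reads
\begin{equation}
\frac i{\gamma_0}=\frac1u+\frac{2x(1-x)}{\Omega_0+x^2u}+\frac{(1-x)^2}{2\Omega_0+x^2u}.
\end{equation}
At $x=0$ it has a simple root. The implicit function theorem then gives Eq.~\eqref{eq:u}. Relative to the $cc$ component of $|u\rangle$, the $cd$ and $dd$ components are $\mathcal O(x^{3/2})$ and $\mathcal O(x)$. We normalize $|u\rangle$ and choose $\langle cc|u\rangle>0$, so that $\delta\equiv\||u\rangle-|cc\rangle\|=\mathcal O(x)$.

Let $\hat V_j$ be the on-site unitary that rotates $|cc\rangle$ into $|u\rangle$ within their common plane, and let $\hat V=\prod_j\hat V_j$. Each $\hat V_j$ conserves the particle number and obeys $\|\hat V_j-1\|=\delta$. We have $\hat L_j|u\rangle=\lambda|0\rangle$ for some $\lambda$, and $\langle u|\hat H_j|u\rangle=u$ implies $\gamma|\lambda|^2=-{\rm Im}\,u$. On states without $d$ particles,
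\begin{equation}
\hat H_j\hat V=\hat V\,u\,\hat n^c_{j\uparrow}\hat n^c_{j\downarrow},\qquad
\hat L_j\hat V=\lambda\,\hat V\,\hat c_{j\downarrow}\hat c_{j\uparrow}.
\end{equation}
Thus $\hat V$ maps the on-site part of the lossy Hubbard generator exactly onto $\mathcal L_{\rm loc}$, including the quantum jumps.

Only the hopping produces an error. There are $3M$ bond terms, each of norm $4J$, and each fails to commute with at most two factors of $\hat V$. Therefore $\|[\hat K,\hat V]\|\le3M\cdot2\cdot4J\cdot2\delta=48MJ\delta$, and
\begin{equation}
\big\|(\partial_t-\mathcal L)(\hat V\hat\varrho\hat V^\dagger)\big\|_1\le2\|[\hat K,\hat V]\|\le96MJ\delta .
\end{equation}
The evolution $e^{\mathcal Lt}$ contracts the trace norm, so this error accumulates at most linearly in time. Replacing $\hat V\hat\varrho\hat V^\dagger$ by $\hat\varrho$ costs at most $2M\delta$, once at the initial time and once at the final time. This proves Eq.~\eqref{eq:bound}.

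For the Hubbard model, $b^3/(4\pi a)=1/u+w/J$. Hence $-2\,{\rm Im}\,u=|u|^2b^3\alpha/(2\pi)$, which gives the dissipator of Eq.~\eqref{eq:cont}. The Hermitian coupling ${\rm Re}\,u$ has the inverse scattering length ${\rm Re}\,a^{-1}+\mathcal O(\alpha^2b)$, which gives $\hat H$ as $b\to0$.

\section{Derivation of the hydrodynamic equations}

\subsection{Source terms}

For an observable $\hat O$ that commutes with $\hat H$, Eq.~\eqref{eq:cont} gives
\begin{equation}
\partial_t\langle\hat O\rangle=\frac\alpha{2\pi}\int d^3x\,{\rm Re}\,\langle\hat\phi^\dagger[\hat O,\hat\phi]\rangle .
\end{equation}
To first order in $\alpha$, the average is taken in the Gibbs state of $\hat H$, with weights $p_m$. We define the spectrum of removed pairs,
\begin{equation}
S(\omega,\bm K)=\sum_{m,l}p_m|\langle l|\hat\phi(0)|m\rangle|^2\,\delta(\omega-E_m+E_l)\,\delta^{(3)}(\bm K-\bm P_m+\bm P_l)\ge0 .
\end{equation}
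Choosing $\hat O$ to be the particle number, the momentum and the energy yields
\begin{equation}
\partial_t(n,\;n\bm v,\;\mathcal E+\tfrac12nv^2)=-\frac\alpha{2\pi}\int d\omega\,d^3K\,S(\omega,\bm K)\,(2,\;\bm K,\;\omega).
\label{eq:moments}
\end{equation}
At rest, $S$ is isotropic. A boost replaces $\bm K$ by $\bm K+2\bm v$ and $\omega$ by $\omega+\bm K\cdot\bm v+v^2$. The loss therefore leaves $\bm v$ unchanged, and the internal energy changes at its rest-frame rate.

\subsection{Relation to the momentum tail}

We use three results of Werner and Castin (Tables II and V of Ref.~\cite{WC}). When two particles of opposite spin approach each other, an eigenfunction of energy $E$ behaves as $A/r$. The regular part $A$ depends on the position $\bm R$ of the pair and on the other $N-2$ particles. Let $(\cdot,\cdot)$ denote the scalar product of regular parts, summed over pairs. For a unit volume,
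\begin{equation}
\mathcal C=16\pi^2(A,A),\qquad
\frac{\partial E}{\partial r_e}=2\pi\big(A,[E-H_{N-2}+\tfrac14\nabla_{\bm R}^2]A\big),\qquad
\mathcal D=16\pi\frac{\partial E}{\partial r_e}-8\pi^2(A,\nabla^2_{\bm R}A),
\label{eq:WC}
\end{equation}
where $H_{N-2}$ acts on the other particles. These integrals converge, because $A$ vanishes as $r'^{\,0.77}$ when a third fermion comes within a distance $r'$ of the pair~\cite{Petrov}.

The center-of-mass terms cancel when the second relation is inserted into the third, leaving $\mathcal D=32\pi^2(A,[E-H_{N-2}]A)$. On the lattice, the wave function at coincident points is $-4\pi A/(ub^3)$~\cite{WC}. The state $\hat\phi(\bm R)|m\rangle$ therefore has the amplitude $-4\pi A$, with the sum over pairs supplied by second quantization. It follows that
\begin{equation}
\int d\omega\,d^3K\,S=\langle\hat\phi^\dagger\hat\phi\rangle=\mathcal C,\qquad
\int d\omega\,d^3K\,\omega S=\langle\hat\phi^\dagger(E-\hat H)\hat\phi\rangle=\frac{\mathcal D}2 .
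\end{equation}
Both identities are linear in the state, so they survive the thermal average. With Eq.~\eqref{eq:moments}, they give Eq.~\eqref{eq:sources}.

The factor $1/2$ has a simple check. A pair $(\omega,\bm K)$ contributes $(\epsilon_{\bm p}+\epsilon_{\bm K-\bm p}-\omega)^{-2}$ to the occupation of a large momentum $\bm p$. The angular average of this expression is $p^{-4}+2\omega p^{-6}+\mathcal O(p^{-8})$.

\subsection{Homogeneous decay}

The first law reads $nT\dot s=\dot{\mathcal E}-h\dot n$, with $h=\mu+Ts$. Inserting $\dot{\mathcal E}=\bar\omega\dot n/2$ gives Eq.~\eqref{eq:flow}.

\subsubsection{High temperature}

To leading order in the fugacity $z$, pairs are removed with the weight $k^{-2}e^{-\omega/T}$, where $\omega=k^2+K^2/4$. The relative motion contributes $T/2$ to $\bar\omega$, and the center of mass contributes $3T/2$. With $h=5T/2$, this gives $B=3/2+\mathcal O(z)$. Since $z\propto e^{-s}$, the integral in Eq.~\eqref{eq:late} converges.

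The Sackur--Tetrode formula gives $nT^3=2\pi^3n^3e^{2s-5}$. Inserting $\ln(n_0/n)=\int_{s_0}^sds'/B$ shows that $nT^3\to\mathcal I$. In this regime $\mathcal C=8\pi^2n^2/T$, so $\dot T/T=\Gamma/3=8\pi\alpha\mathcal I/(3T^4)$. Integrating, and using $\eta,\kappa\propto T^{3/2}$, gives Eq.~\eqref{eq:late}. The number of flavors affects only the prefactors.

The expansion in $\alpha$ remains valid along the flow. The gas becomes nondegenerate after its density has dropped by a finite factor that does not depend on $\alpha$. From then on, $\Gamma\tau\sim\alpha\lambda_T$ decreases. Critical slowing down affects only a window around $T_c$ that closes as $\alpha\to0$.

\subsubsection{Low temperature}

At $T=0$ the state minimizes $\hat H-\mu\hat N$, so $S$ vanishes for $\omega>2\mu$. Hence $Q\ge0$. The inequality is strict because of phonon emission. At long wavelengths $\hat\phi=\phi_0e^{2i\hat\vartheta}$, and the zero-point phase fluctuations are $\langle|\vartheta_{\bm K}|^2\rangle=c_s/(2nK)$. They place the weight $2|\phi_0|^2c_s/[(2\pi)^3nK]>0$ at $\omega=2\mu-c_sK$.

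For the upper bound, we use $(A,\nabla_{\bm R}^2A)\le0$ in Eq.~\eqref{eq:WC}, together with the adiabatic relation $\mathcal C=4\pi\,\partial\mathcal E/\partial(-1/a)$~\cite{WC}. This gives
\begin{equation}
\bar\omega\ge\frac{8\pi}{\mathcal C}\frac{\partial\mathcal E}{\partial r_e}=\frac{4\zeta_e}{\zeta}E_F .
\end{equation}
With $\mu=\xi_0E_F$, Eq.~\eqref{eq:Q} follows.

For $T\ll T_c$, the energy density exceeds its ground-state value by the phonon term $\pi^2T^4/(30c_s^3)$. To leading order in $T$, this excess grows at the rate $\dot{\mathcal E}-\mu\dot n=n\Gamma Q/2$. Integrating for $\Gamma t\ll1$ gives Eq.~\eqref{eq:early}.

\subsection{Sound}

At first order the viscous and loss-induced damping rates add, so we may set $\eta=\kappa=0$ to find the latter. Let $\Gamma_E=\alpha\mathcal D/(4\pi\mathcal E)$. The energy equation becomes $d_t\ln P+\frac53\nabla\cdot\bm v=-\Gamma_E$. At fixed $s$, dimensional analysis gives $\Gamma_E\propto n^{1/3}\propto P^{1/5}$. The wave modulates $s$ only at relative order $\Gamma/(c_sq)$, which we neglect.

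Define $y=3\,\delta P/(5P)$, which equals $\delta n/n$ at this order, and $y'=v/c_s$, with $c_s^2=5P/(3n)$. The background obeys $\dot c_s/c_s=(\Gamma-\Gamma_E)/2$. Linearizing about it gives
\begin{equation}
\partial_ty+c_s\partial_xy'=-\tfrac15\Gamma_E\,y,\qquad
\partial_ty'+c_s\partial_xy=-\tfrac12(\Gamma-\Gamma_E)\,y' .
\end{equation}
The running waves $y\pm y'$ are coupled only by terms that oscillate at the frequency $2c_sq\gg\Gamma$ and average out. Each wave thus decays at the mean of the two rates,
\begin{equation}
\tfrac1{10}\Gamma_E+\tfrac14(\Gamma-\Gamma_E)=\tfrac3{20}\big(\tfrac53\Gamma-\Gamma_E\big)=\tfrac3{20}\,\partial_t\ln\xi ,
\end{equation}
where we used $\xi\propto\mathcal E/n^{5/3}$. Adding the usual rate $D_sq^2/2$ gives Eq.~\eqref{eq:sound}. A related damping of phonons by loss is known in Bose condensates~\cite{Bouchoule}.

\section{Entropy growth for many flavors}

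\subsection{Pair spectrum}

We take $N_f$ flavors per spin, with both the interaction and the loss in the channel $\hat\phi\propto\sum_{l=1}^{N_f}\hat\psi_{l\downarrow}\hat\psi_{l\uparrow}$. We use the following standard leading-order results~\cite{largeN,Enss}. The fluctuations of $\hat\phi$ are of order $1/N_f$, and their propagator is the in-medium $T$-matrix. The normal phase has the thermodynamics of the ideal Fermi gas. At unitarity it ends at $\mu/T_c\approx1.504$, so that $z=e^{\mu/T}<4.6$ throughout this phase.

Below $T_c$, the condensate carries all the weight of $S$ at leading order. Hence $\bar\omega=2\mu$ and $B=(h-\mu)/T=s$. This is the first part of Eq.~\eqref{eq:positive}.

For $T\ge T_c$ we set $T=1$. Let $f_{\bm p}$ be the Fermi function and $F_\nu=-{\rm Li}_\nu(-z)$. For a pair with momenta $\bm p,\bm q=\bm K/2\pm\bm k$ and energy $\omega=k^2+K^2/4$,
\begin{equation}
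\frac{4\pi}{\mathcal T}=X+ik\Theta,\qquad
X=8\pi\,{\rm P}\!\!\int_{\bm l}\frac{f_{\bm l}}{k^2-(\bm l-\bm K/2)^2},\qquad
\Theta=\overline{1-f_{\bm p}-f_{\bm q}},
\end{equation}
where the bar averages over the direction of $\bm k$. For $k^2<0$, both $X$ and $ik=-|k|$ contribute negatively to $1/\mathcal T$, so there is no pole outside the continuum.

The fluctuation--dissipation theorem gives $S\propto-{\rm Im}\,\mathcal T/(e^{\omega-2\mu}-1)$. Because of the identity
\begin{equation}
f_{\bm p}f_{\bm q}=\frac{1-f_{\bm p}-f_{\bm q}}{e^{\omega-2\mu}-1},
\label{eq:ff}
\end{equation}
pairs are removed with the weight $|\mathcal T|^2f_{\bm p}f_{\bm q}$. This is also the loss kernel of the quantum Boltzmann equation of Ref.~\cite{MAZM}.

Let $\langle\cdot\rangle$ denote the normalized average over $\bm p$ and $\bm q$ with weight $f_{\bm p}f_{\bm q}$, and let $(y)_+=\max(y,0)$. Then $B>0$ is equivalent to $I_->I_+$, where
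\begin{equation}
I_-=\Big\langle\frac{(2h-\omega)_+}{X^2+k^2\Theta^2}\Big\rangle,\qquad
I_+=\Big\langle\frac{(\omega-2h)_+}{X^2+k^2\Theta^2}\Big\rangle .
\end{equation}
We will show that $I_->0.27>I_+$.

We need a few properties of the ideal Fermi gas~\cite{Pathria}. The functions $F_\nu$ and $h=5F_{5/2}/(2F_{3/2})$ increase with $z$. At $z=4.6$, the Fermi integrals are $F_{1/2}\approx1.26$, $F_{3/2}\approx2.18$ and $F_{5/2}\approx2.98$. In the whole normal phase, therefore,
\begin{equation}
\mu<1.53,\qquad F_{1/2}<1.27,\qquad F_{3/2}<2.2,\qquad5\le2h<7 .
\label{eq:numbers}
\end{equation}
Moreover, the specific heat per particle lies below $3/2$. Integrating this bound from $T$ to infinity at fixed density shows that $s=h-\mu$ is at least the classical value $\frac52-\ln F_{3/2}$. Hence
\begin{equation}
\varepsilon\equiv z^2e^{-2h}=e^{-2s}\le e^{-5}F_{3/2}^2<0.033 .
\label{eq:eps}
\end{equation}

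\subsection{Bound on the medium shift}

The angular integral in $X$ gives a logarithm, which can be written as an average,
\begin{equation}
X=\frac1K\int_{k-K/2}^{k+K/2}dv\,X_0(v),\qquad
X_0(v)=\frac4\pi\,{\rm P}\!\!\int_0^\infty dp\,\frac{p^2f_p}{v^2-p^2}.
\end{equation}
It thus suffices to bound the even function $X_0$ for $v>0$. Integrating by parts with $\partial_pf=-pf(1-f)$ gives
\begin{equation}
X_0(v)=\frac4\pi\int_0^\infty dp\,p^2f_p(1-f_p)\,[\ell(p/v)-1],\qquad
\ell(y)=\frac1{2y}\ln\Big|\frac{1+y}{1-y}\Big|\ge0 .
\end{equation}
Dropping $\ell$ gives the lower bound $X_0\ge-(4/\pi)\int_0^\infty dp\,f_p=-\sqrt{8/\pi}\,F_{1/2}>-2.03$.

For the upper bound, the power series of $\ell$ gives $\int_0^1(\ell-1)\,dy/y=1-\ln2$. Since $\ell(1/y)=y^2\ell(y)\le\ell(y)$ for $y<1$, we have $\int_0^\infty(\ell-1)_+\,dy/y\le2(1-\ln2)$. With $y=p^2/2-\mu$ and $4\cosh^2(y/2)\ge4+y^2$, we also have
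\begin{equation}
p^3f_p(1-f_p)\le\frac{(3.06+2y)^{3/2}}{4+y^2}<2.4 .
\end{equation}
The maximum lies at the positive root of $y^2+6.12y=12$, which is $y\approx1.56$. Therefore $X_0<(4/\pi)\cdot2.4\cdot2(1-\ln2)<1.88$. The two bounds give $X^2<4.2$ for all $k$ and $K$.

\subsection{Pairs of low energy}

Since $|\Theta|\le1$ and $k^2\le\omega$, the denominator of $I_-$ is at most $\omega+4.2$. The function $(2h-\omega)_+/(\omega+4.2)$ is convex for $\omega\ge0$, and $\langle\omega\rangle=6h/5$. Jensen's inequality and $h\ge5/2$ then give
\begin{equation}
I_-\ge\frac{4h/5}{6h/5+4.2}\ge\frac2{7.2}>0.27 .
\label{eq:Iminus}
\end{equation}

\subsection{Pairs of high energy}

For $\omega>2h$ we drop $X^2$ from the denominator and bound $\Theta$ from below. Let $y=\omega/2-\mu$, which is positive and satisfies $e^{-2y}\le\varepsilon$. Then
\begin{equation}
1-f_{\bm p}-f_{\bm q}=\frac{\sinh y}{\cosh y+\cosh(\bm K\cdot\bm k/2)} .
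\end{equation}
Because $Kk\le\omega$, the angular average of $\cosh(\bm K\cdot\bm k/2)$ is at most $\sinh(\omega/2)/(\omega/2)\le ze^{y}/\omega$. Jensen's inequality gives
\begin{equation}
\frac1\Theta\le\frac{\cosh y+ze^y/\omega}{\sinh y}\le\frac{1+\varepsilon+2z/\omega}{1-\varepsilon}.
\end{equation}
By Eq.~\eqref{eq:ff}, $\overline{f_{\bm p}f_{\bm q}}\le\Theta\,z^2e^{-\omega}/(1-\varepsilon)$. For any function $g$, we have $\lambda_T^6\int_{\bm p}\int_{\bm q}g(\omega)/k^2=2\int_0^\infty d\omega\,\omega g(\omega)$, while $\lambda_T^3\int_{\bm p}f_{\bm p}=F_{3/2}$. Combining these relations,
\begin{equation}
I_+\le\frac{2z^2}{F_{3/2}^2(1-\varepsilon)^2}\int_{2h}^\infty d\omega\,(\omega-2h)\big[(1+\varepsilon)\omega+2z\big]e^{-\omega}
=\frac{2\varepsilon}{F_{3/2}^2}\,\frac{(1+\varepsilon)(2h+2)+2z}{(1-\varepsilon)^2}.
\end{equation}
Equations~\eqref{eq:numbers} and \eqref{eq:eps} now give
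\begin{equation}
I_+\le2e^{-5}\,\frac{1.033\times9+9.2}{0.967^2}<0.27 .
\end{equation}
Together with Eq.~\eqref{eq:Iminus}, this proves $B>0$ for all $T\ge T_c$.

In the normal phase, $B$ is continuous and tends to $3/2$. In the superfluid, $B\ge s_0$ along the flow. Thus $B$ has a positive lower bound for every $s_0>0$. The entropy per particle grows without limit, and the gas reaches the $3/8$ law.

\end{document}
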